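\documentclass[a4paper, 11pt]{article}

\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newcommand{\E}{\mathbb E}
\newcommand*{\prob}[1]{\mathbb P(#1)}
\newcommand*{\ip}[2]{\langle #1,#2\rangle}
\newcommand*{\en}[1]{\|#1\|_*}
\newcommand{\on}{\operatorname}
\newcommand{\eps}{\varepsilon}
\newcommand{\hg}{\hat g}
\newcommand{\ft}[1][t]{\mathcal F_{#1}}
\newcommand{\trel}{t_{\on{rel}}}
\newcommand{\tmix}{t_{\on{mix}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\title{Balanced two-type annihilation: asymptotics on all transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

\begin{abstract}
Equal numbers of red and blue particles perform random walks on a finite graph, possibly at different speeds, and opposite colours annihilate on meeting. The order of the extinction time was known for complete graphs, stars and strong expanders. We determine the asymptotics of the worst-case expected extinction time on every vertex-transitive graph, for all speeds. With at most $m$ particles of each colour, it is $(1+o(1))(\kappa m+h\log m)$ when counted in steps, and $(1+o(1))(\lambda^{-1}\log m+\pi^2h/6)$ in continuous time. Here $h$ is the mean hitting time, while $\kappa$ and $\lambda$ come from a deterministic two-phase diffusion on the graph. Both expressions are upper bounds on every connected graph. The main tool is a quantitative hydrodynamic limit that needs no assumption on the graph, the speeds or the starting configuration.

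\medskip\noindent{\footnotesize\textbf{Keywords:} interacting particle system; annihilation; random walk; transitive graph; hydrodynamic limit\\
\textbf{MSC2020 subject classifications:} 60K35; 05C81; 82C22.}
\end{abstract}

\section{Introduction}

Two-type annihilation is the standard particle model for a diffusion-limited reaction $A+B\to\varnothing$. Bramson and Lebowitz \cite{BL91,BL01} found the rate at which the density decays on $\mathbb Z^d$ when the two types have the same speed, and showed that in low dimensions the types segregate. Unequal speeds are harder, since the difference of the two densities no longer satisfies a linear equation. Here there are lower bounds on the density due to Cabezas, Rolla and Sidoravicius \cite{CRS} and Johnson, Junge, Lyu and Sivakoff \cite{JJLS}, and for one stationary type there are recent sharp results of Bou-Rabee and Panagiotis \cite{BP}.

On a finite graph the basic question is how long the reaction takes to finish. For coalescing random walks this has a general answer. Cox \cite{Cox} treated tori, Oliveira \cite{Oli12} bounded the coalescence time of any graph by a constant multiple of the maximum hitting time, and Oliveira \cite{Oli13} and Hermon \cite{Her} obtained asymptotics on transitive graphs under mean-field conditions. Two-type annihilation has no known tractable dual, and allows particles of one type to accumulate in large numbers. Its study on finite graphs was begun by Cristali, Jiang, Junge, Kassem, Sivakoff and York \cite{2-type}, who asked for results on tori and on general graphs. This paper gives such results.

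The model is as follows. Fix a connected graph $G$ on a set $V$ of $n\geq2$ vertices, let $p\in[0,1/2]$, and put $q=1-p$. Equally many red and blue particles are placed on $V$, with no vertex holding both colours. They perform continuous-time simple random walks, reds at rate $p$ and blues at rate $q$. A particle that jumps to a vertex occupied by the other colour is removed together with one of the occupants. We write $\tau$ for the time at which the last pair is removed and $T$ for the total number of jumps. The jump chain is the discrete-time model of \cite{2-type,clique,expander}, and $T$ is what those papers call the \emph{extinction time}. We record the state as a function $\xi_t\colon V\to\mathbb Z$, with reds counted positively and blues negatively. Call $u\colon V\to\mathbb R$ \emph{balanced} if it sums to zero, and define its \emph{size} as $M(u)=\sum_xu^+(x)$. The total jump rate is $M_t=M(\xi_t)$, so $\E T=\int_0^\infty\E M_t\,dt$.

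Cristali et al.\ \cite{2-type} estimated $\E T$ on stars and complete graphs. Haslegrave and Keevash \cite{clique} proved that $\E T=(1+o(1))n\log n$ on $K_n$ for $n/2$ particles of each colour, provided that the reds do not start too clustered for their speed. In \cite{expander} they showed that $\E T=\Theta(n\log n)$ on regular graphs with a large enough spectral gap, starting with one particle per vertex. For general graphs, they determined within a factor of $4$ the maximum of $\E T$ over both configurations and speeds; this is of the order obtained by piling stationary reds on a single vertex. As far as we know, for given positive speeds even the order of magnitude was open on tori.

Our answer involves three parameters. Let $P$ be the transition matrix of simple random walk and $\nu$ its stationary distribution. We view functions on $V$ as signed measures, and write $\Delta u=uP-u$, $P_t=e^{t\Delta}$, $\ip uw=\sum_xu(x)w(x)/\nu(x)$ and $\|u\|^2=\ip uu$. The Green function and its energy are
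\[g(x,y)=\int_0^\infty\bigl(\ip{P_t\delta_x}{\delta_y}-1\bigr)\,dt,\qquad [u,w]=\sum_{x,y}u(x)g(x,y)w(y),\qquad\en u^2=[u,u].\]
The first parameter is $h=\max_xg(x,x)$, the largest expected hitting time of a vertex from stationarity (see \cite[Chapter 2]{AF}). The other two come from the \emph{fluid equation}
\begin{equation}\label{fluid-eq}\partial_tv=\Delta\phi(v),\qquad\text{where }\phi(v)=pv^+-qv^-.\end{equation}
This describes two substances that diffuse at rates $p$ and $q$ and cancel on contact. Let $S_tu$ be the solution started from $u$, and put $\Phi(u)=\int_0^\infty M(S_tu)\,dt$ and $Q(u)=p\|u^+\|^2+q\|u^-\|^2$. With $u$ ranging over nonzero balanced functions, define
\[\kappa=\sup_u\frac{\Phi(u)}{M(u)},\qquad\lambda=\min_u\frac{Q(u)}{\en u^2}.\]
These are nonlinear versions of the mixing time and the spectral gap. Indeed, if $p=1/2$ then $\lambda$ is half the spectral gap and $\kappa=2\max_{x,y}\int_0^\infty\|P_t\delta_x-P_t\delta_y\|_{\on{TV}}\,dt$.

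Let $T^*(m)$ and $\tau^*(m)$ be the maxima of $\E T$ and $\E\tau$ over starting configurations of size at most $m$. Constants implicit in $O(\cdot)$ are absolute. The notation $o(1)$ and the phrase `with high probability' refer to $m\to\infty$ and are uniform in $G$ and $p$, which may therefore depend on $m$ in any way.

\begin{theorem}\label{thm:main}
For every connected graph $G$ and every $p\in[0,1/2]$,
\[T^*(m)\leq(1+o(1))\bigl(\kappa m+h\log m\bigr)\qquad\text{and}\qquad\tau^*(m)\leq(1+o(1))\Bigl(\frac{\log m}{\lambda}+\frac{\pi^2}6h\Bigr).\]
If $G$ is vertex-transitive then both hold with equality.
\end{theorem}

In each formula the first term is the cost of segregation, and depends on the speeds. The second is a mean-field term, and does not. No expansion or mean-field condition is needed, and either term may dominate. For example, on the $d$-dimensional torus with $n$ vertices, with $d$ and $p>0$ fixed and $m=\lfloor n/2\rfloor$, we find that $T^*(m)$ has order $n^{1+2/d}$ and
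\begin{equation}\label{tori}
\tau^*(m)\sim\begin{cases}\dfrac{2n^2\log n}{\pi^2(\sqrt p+\sqrt q)^2}&\text{if }d=1,\\[2ex]
(2/\pi^2+\pi/6)\,n\log n&\text{if }d=2\text{ and }p=1/2,\\[1ex]
\pi^2G_d\,n/6&\text{if }d\geq3,\end{cases}
\end{equation}
where $G_d$ is the expected number of visits to the origin by simple random walk on $\mathbb Z^d$ (see Section \ref{sec:remarks}). We can also estimate $\E T$ from a given configuration.

\begin{theorem}\label{thm:start}
Let $R=h+h^{1/3}(\kappa m)^{2/3}$. On any connected graph, from any $\xi_0$ of size $m$,
\[\Phi(\xi_0)-O(R)\leq\E T\leq\Phi(\xi_0)+(1+o(1))h\log m+O(R).\]
If $G$ is vertex-transitive and every vertex starts with exactly one particle, then
\[\E T=\Phi(\xi_0)+(1+o(1))h\log m+O(R).\]
\end{theorem}

Note that $R=o(\kappa m+h\log m)$. Both theorems rest on the following comparison between the particles and the fluid.

\begin{theorem}\label{thm:fluid}
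On any connected graph, let $\xi_0$ have size $m$, let $u$ be balanced and let $v_t=S_tu$. Then for all $t\geq0$,
\[\E\en{\xi_t-v_t}^2+2\int_0^t\Bigl(p\|\E\xi_r^+-v_r^+\|^2+q\|\E\xi_r^--v_r^-\|^2\Bigr)dr\leq\en{\xi_0-u}^2+6mh+8mt.\]
\end{theorem}

Equation \eqref{fluid-eq} is a discrete two-phase Stefan problem without latent heat. Stefan problems have been derived from other lattice systems, for instance by Funaki \cite{Fun} and by De Masi, Funaki, Presutti and Vares \cite{DFPV}, where the reaction is slow on the microscopic time scale. In Theorem \ref{thm:fluid} the reaction is instantaneous and the graph is arbitrary.

The proof follows the energy of $\xi_t-v_t$, as in the modulated energy method for Coulomb flows \cite{Ser}. Annihilations do not change this energy, and its drift is governed by collisions between particles of the \emph{same} colour. We therefore need to know that such collisions are about as frequent as they would be for independent particles. Our main observation is that this holds because one red particle can only help another to survive. The resulting inequality (Lemma \ref{collisions}) gives both Theorem \ref{thm:fluid} and the sharp annihilation rate at low density, and so all the upper bounds.

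For the lower bounds, the difficulty is what \cite{expander} calls catastrophic collapse: nearly all particles might disappear before they have had time to mix. We exclude this by coupling several copies of the process so that they differ in many places, in which case at most one of them can be nearly empty. Tracking discrepancies between resampled copies is an idea from \cite{CRS}, and we control their meetings by a potential function, in the manner of Coppersmith, Tetali and Winkler \cite{CTW}.

\section{Proof}

We write $\mu(t)=\E M_t$, which is non-increasing, and $\ft$ for the history up to time $t$. The \emph{drift} of a process is the density of its compensator.

\subsection{The fluid equation}

By reversibility $\Delta$ is self-adjoint for $\ip\cdot\cdot$. Its spectral decomposition shows that $[\cdot,\cdot]$ is positive semidefinite with kernel spanned by $\nu$, that $\en{P_tu}$ is non-increasing in $t$, and that
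\begin{equation}\label{green}[\Delta u,w]=\ip u\nu\ip w\nu-\ip uw.\end{equation}
Here $\ip u\nu=\sum_xu(x)$ is the total mass of $u$, and is at most $\|u\|$ in absolute value. Also $|g|\leq h$, so every balanced $u$ satisfies
\begin{equation}\label{norms}\en u\leq2\sqrt h\,M(u)\qquad\text{and}\qquad Q(u)\geq M(u)^2.\end{equation}
As $\phi$ is Lipschitz and positively homogeneous, \eqref{fluid-eq} has unique solutions forwards and backwards in time, and $S_t(cu)=cS_tu$ for $c\geq0$.

\begin{lemma}\label{ode}
Let $u\neq0$ and $w$ be balanced, and let $v_t=S_tu$.
\begin{enumerate}[(a),nosep]
\item We have $v_t^+\leq P_{pt}u^+$ and $v_t^-\leq P_{qt}u^-$. Both $M(v_t)$ and $\en{S_tu-S_tw}$ are non-increasing.
\item We have $\en{v_t}\leq e^{-\lambda t}\en u$ and $\int_t^\infty M(v_r)^2\,dr\leq\en{v_t}^2/2$, and $\log\en{v_t}$ is convex in $t$.
\item There is a balanced $u_0$ with $M(u_0)=1$, $\en{u_0}^2\geq1/\lambda$ and $S_tu_0=e^{-\lambda t}u_0$.
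\item We have $1/\lambda\leq\kappa\leq16h$ and $M(v_t)\leq2^{1-t/(2\kappa)}M(u)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For almost every $t$ we have $\partial_tv^+\leq p\Delta v^+$ and $\partial_tv^-\leq q\Delta v^-$, which gives the pointwise bounds and the monotonicity of $M(v_t)$. If $v'$ is another balanced solution, then by \eqref{green} the derivative of $\en{v-v'}^2$ is $-2\ip{v-v'}{\phi(v)-\phi(v')}\leq0$. This proves (a).

For (b), let $y=\en v^2$. Then $y'=2[v,\Delta\phi(v)]=-2Q(v)$, and the two inequalities follow from the definition of $\lambda$ and \eqref{norms}. Moreover $y''=-4\ip{\phi(v)}{\Delta\phi(v)}=4\en{\Delta\phi(v)}^2$, so $(y')^2\leq yy''$ by Cauchy--Schwarz.

For (c), take a minimiser $u_0$ of size $1$ in the definition of $\lambda$. Then $\lambda\en{u_0}^2=Q(u_0)\geq1$, and $\ip{\phi(u_0)}{w}=\lambda[u_0,w]$ for every balanced $w$. Taking $w=\Delta\delta_x$ for each $x$ gives $\Delta\phi(u_0)=-\lambda u_0$.

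Finally, $\kappa\geq\Phi(u_0)=1/\lambda$. By (b) and \eqref{norms} we have $tM(v_t)^2\leq2hM(u)^2$, so the size at least halves in every interval of length $8h$, and $\kappa\leq16h$. As $tM(v_t)\leq\kappa M(u)$, it also at least halves in every interval of length $2\kappa$.
\end{proof}

We set
\[\Lambda=\lambda h,\qquad\theta=\lambda^{-1}\log(3+\Lambda),\qquad\hg=g+3\theta.\]
Since $\Lambda\geq1/16$, we have $1/\lambda\leq\theta=O(h)$. The time $\theta$ will serve as a mixing time. Slow reds may be far from stationary at time $\theta$, but the next lemma shows that they have spread out enough for our purposes.

\begin{lemma}\label{spread}
For all $x$ and $t$ we have $\en{P_{pt}\delta_x}^2\leq he^{-2\lambda t}+1/\lambda$. Consequently $\en{P_r\delta_x}^2\leq2\theta$ for $r\geq p\theta/2$, and $\hg\geq0$. If $X,X'$ are independent walks with rates in $\{p,q\}$ and $t\geq\theta$, then $\E\hg(X_t,X'_t)\leq5\theta$ and $\E|g(X_t,X'_t)|\leq8\theta$.
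\end{lemma}
\begin{proof}
Let $\rho=P_{pt}\delta_x$ and $y=\en\rho^2=\en{\rho-\nu}^2$. By \eqref{green}, $y'=-2p(\|\rho\|^2-1)$. On the other hand $\lambda y\leq Q(\rho-\nu)\leq p\|\rho\|^2+q$. Thus $y'\leq2-2\lambda y$, giving the first bound, and the second follows on taking $t=\theta/2$. Splitting the integral defining $g$ at $\theta$ gives $g(x,z)\geq-\theta+[P_{\theta/2}\delta_x,P_{\theta/2}\delta_z]\geq-3\theta$. Lastly, $\E g(X_t,X'_t)\leq2\theta$ by Cauchy--Schwarz, and $|g|\leq\hg+3\theta$.
\end{proof}

\subsection{Collisions of like particles}

It will be convenient to label the particles. Give each particle $i$ an independent path $X_i$, defined for all time. Whenever a vertex holds $r$ live reds and $b$ live blues, the $\min(r,b)$ particles of each colour there with the smallest labels die. This also makes sense for unbalanced configurations. If starting positions are random, we regard them as part of the paths and apply the rule at time $0$ too. The following monotonicity is well known (see \cite{CRS,JJLS,BP}).

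\begin{lemma}\label{delete}
If a red particle is deleted from the system, then at each time the set of live particles changes either by losing one red or by gaining one blue. The same holds with the colours exchanged.
\end{lemma}
\begin{proof}
It suffices to check that the rule at a single vertex preserves this relation. Suppose the vertex holds $r$ reds and $b$ blues, and remove one of the reds. If $r>b$, the survivors change from the last $r-b$ reds to the last $r-b-1$ of those that remain, so exactly one red is lost. If $r\leq b$, exactly one more blue survives. The case of an additional blue is symmetric.
\end{proof}

Changing one path amounts to a deletion and an insertion, so it changes $M_t$ by at most $1$ and $\xi_t^-$ by at most two point masses. The kernel $\hg$ is positive semidefinite with diagonal $O(h)$; write $\|\cdot\|_{\hg}$ for its Euclidean norm. For $m$ independent paths of each colour, the Efron--Stein inequality \cite[Theorem 3.1]{BLM}, applied to each coordinate in the second case, gives
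\begin{equation}\label{ES}\on{Var}M_t\leq m\qquad\text{and}\qquad\E\|\xi_t^--\E\xi_t^-\|_{\hg}^2=O(mh).\end{equation}

We measure collisions of like particles by $C^\pm_t=\sum_x\xi_t^\pm(x)(\xi_t^\pm(x)-1)/\nu(x)$, and define
\[H_t=\en{\xi_t}^2+W_t,\qquad\text{where }W_t=\sum_x|\xi_t(x)|\,(h-g(x,x))\in[0,2hM_t].\]

\begin{lemma}\label{energy}
The drift of $\xi_t$ is $\Delta\phi(\xi_t)$. If $\xi_0$ is balanced, the drift of $H_t$ is at most $-2(pC_t^++qC_t^-+M_t)$.
\end{lemma}
\begin{proof}
A jump from $x$ to $y$ occurs at rate $|\phi(\xi)(x)|P(x,y)$, and adds $\pm(\delta_y-\delta_x)$ to $\xi$ according to the sign of $\xi(x)$, whether or not it causes an annihilation. This gives the first statement. The first-order terms in the drift of $\en\xi^2$ therefore sum to $2[\xi,\Delta\phi(\xi)]=-2Q(\xi)$. The second-order term for this jump is
\[\en{\delta_y-\delta_x}^2=g(y,y)-g(x,x)-2[\delta_y-\delta_x,\delta_x],\]
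while $W$ increases by at most $g(x,x)-g(y,y)$. Adding these and averaging over $y$ gives $-2[\Delta\delta_x,\delta_x]=2/\nu(x)-2$. So the drift of $H$ is at most $-2Q(\xi)+2\sum_x|\phi(\xi)(x)|/\nu(x)-2M(\xi)$, as required.
\end{proof}

Fix a time $t$. For a red particle $j$, let $\rho_j$ be the law of $X_j(t)$ and let $\xi^{(j)}$ be the process with $j$ deleted. By Lemma \ref{delete},
\[d_j^+=\E\bigl(\xi_t^+-(\xi_t^{(j)})^+\bigr)\qquad\text{and}\qquad d_j^-=\E\bigl((\xi_t^{(j)})^--\xi_t^-\bigr)\]
are non-negative, and their sum is a probability measure. For another red particle $i$, let $k_{ij}(x)$ be the probability that $X_i(t)=x$ and $i$ is dead at time $t$ in $\xi^{(j)}$.

\begin{lemma}\label{collisions}
With sums taken over red particles, we have
\begin{align}
\E C_t^+&\geq\|\E\xi_t^+\|^2-2\sum_j\ip{\rho_j}{d_j^+},\label{coll-1}\\
\E C_t^+&\geq\sum_{i\neq j}\bigl(\ip{\rho_i}{\rho_j}-2\ip{\rho_j}{k_{ij}}\bigr).\label{coll-2}
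\end{align}
The corresponding inequalities hold for blue.
\end{lemma}
\begin{proof}
Fix a vertex $x$, at which all functions below are evaluated. Let $A_i$ be the event that $i$ is alive and at $x$ at time $t$, and let $A_{ij}$ be the same event for $\xi^{(j)}$. Let $f_i$ and $f_{ij}$ be their conditional probabilities given all paths except $X_i$. By Lemma \ref{delete} we have $A_{ij}\subseteq A_i$, so $0\leq f_{ij}\leq f_i\leq\rho_i$. The event $A_{ij}$ does not depend on $X_j$. Hence, given all paths except $X_i$ and $X_j$, the events $A_{ij}$ and $A_{ji}$ are independent, with probabilities $f_{ij}$ and $f_{ji}$. Thus
\begin{equation}\label{pairs}\E\bigl(\xi_t^+(\xi_t^+-1)\bigr)=\sum_{i\neq j}\prob{A_i\cap A_j}\geq\sum_{i\neq j}\E(f_{ij}f_{ji}).\end{equation}
Since $(f_i-f_{ij})(f_j-f_{ji})\geq0$, we have $f_{ij}f_{ji}\geq f_if_j-f_j(f_i-f_{ij})-f_i(f_j-f_{ji})$. Summing, and using $f_j\leq\rho_j$,
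\[\sum_{i\neq j}f_{ij}f_{ji}\geq\Bigl(\sum_if_i\Bigr)^2-2\sum_j\rho_j\Bigl(f_j+\sum_{i:\,i\neq j}(f_i-f_{ij})\Bigr).\]
The last bracket has mean $d_j^+$, and $\sum_if_i$ has mean $\E\xi_t^+$. Applying Jensen's inequality, dividing by $\nu(x)$ and summing over $x$ gives \eqref{coll-1}. For \eqref{coll-2}, use instead $f_{ij}f_{ji}\geq\rho_i\rho_j-\rho_j(\rho_i-f_{ij})-\rho_i(\rho_j-f_{ji})$ in \eqref{pairs}, noting that $\E(\rho_i-f_{ij})=k_{ij}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fluid}]
Let $D_t=\en{\xi_t-v_t}^2+W_t=H_t-2[\xi_t,v_t]+\en{v_t}^2$. By Lemma \ref{energy} and \eqref{green}, its drift is at most
\[-2pC^+-2qC^-+2\ip{\phi(\xi)}{v}+2\ip{\xi}{\phi(v)}-2Q(v).\]
Each of the two inner products is at most $p\ip{\xi^+}{v^+}+q\ip{\xi^-}{v^-}$. Taking expectations and using \eqref{coll-1}, the red terms contribute at most
\[-2p\bigl(\E C^+-2\ip{\E\xi^+}{v^+}+\|v^+\|^2\bigr)\leq-2p\|\E\xi^+-v^+\|^2+4p\sum_j\ip{\rho_j}{d_j^+}.\]
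To bound the last sum, note that $d_j=d_j^++d_j^-=\E(\xi-\xi^{(j)})$ starts as a point mass and satisfies $\partial_td_j=\Delta(pd_j^++qd_j^-)$. By \eqref{green},
\[\partial_t\en{d_j}^2\leq2-2\ip{pd_j^++qd_j^-}{d_j}\leq2-2p\|d_j^+\|^2,\]
so $p\int_0^t\|d_j^+\|^2\leq h/2+t$. In the same way $p\int_0^t\|\rho_j\|^2\leq h/2+t$, and therefore $p\int_0^t\ip{\rho_j}{d_j^+}\leq h/2+t$. The blue terms are treated identically. The $2m$ particles thus contribute at most $4mh+8mt$, and the theorem follows as $W_0\leq2mh$ and $W_t\geq0$.
\end{proof}

Since $\|\cdot\|$ dominates total mass, Theorem \ref{thm:fluid} implies
\begin{equation}\label{mass}\int_0^t\bigl(\mu(r)-M(v_r)\bigr)^2\,dr\leq\tfrac12\E\en{\xi_0-u}^2+3mh+4mt.\end{equation}
By Jensen's inequality this holds for any random $\xi_0$ of size at most $m$. The second collision inequality gives the annihilation rate at low density.

\begin{lemma}\label{rate}
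From any configuration of size $m$, for all $t\geq\theta$ we have
\[m-\mu(t)\geq\frac{m^2t}{h+3mt}\Bigl(1-O\bigl(\sqrt{\theta/t}\bigr)\Bigr).\]
\end{lemma}
\begin{proof}
Let $K=m-\mu(t)$, and apply \eqref{coll-2} at a time $r\in[\theta,t]$. Deleting a red particle cannot increase the number of annihilations, so for each $j$ the total mass of $\sum_ik_{ij}$ is at most $K$. Write $e_i=\|\rho_i-\nu\|$. Then $\ip{\rho_i}{\rho_j}\geq1-e_ie_j$, and as $0\leq k_{ij}\leq\rho_i$ we have $\ip{\rho_j}{k_{ij}}\leq\ip\nu{k_{ij}}+e_j(1+e_i)$. Hence
\[\E C_r^+\geq m(m-1)-2mK-\sum_{i\neq j}(3e_ie_j+2e_j).\]
The derivative of $\en{\rho_i}^2$ is $-2pe_i^2$, so $p\int_\theta^\infty e_i^2\leq\theta$ by Lemma \ref{spread}. Using Cauchy--Schwarz, the same bounds for blue, and $\mu(r)\geq m-K$, we obtain
\[\int_\theta^t\E(pC_r^++qC_r^-+M_r)\,dr\geq m^2t-3mKt-O(m^2\sqrt{\theta t}).\]
By Lemma \ref{energy} the left-hand side is at most $\E(H_\theta-H_t)/2$. Now $H_r-2hM_r$ is a sum of terms $\pm g(X_i(r),X_j(r))$ over pairs of distinct live particles. Bounding it by the sum of $|g(X_i(r),X_j(r))|$ over all distinct pairs, Lemma \ref{spread} gives $\E H_r=2h\mu(r)+O(m^2\theta)$ for $r\geq\theta$. So $\E(H_\theta-H_t)/2\leq hK+O(m^2\theta)$, and the lemma follows.
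\end{proof}

\subsection{Upper bounds}

We first deduce estimates that are sharp when there are few particles.

\begin{lemma}\label{sparse}
From any configuration of size $m\geq1$,
\begin{enumerate}[(a),nosep]
\item $\E\tau\leq\pi^2h/6+O(h^{2/3}\theta^{1/3}+\theta\log m)$;
\item $\E T\leq h\log m+O(h+\theta m)$; and
\item for $k\geq1$, the expected time until $M_t\leq k$ is $O(h/k+\theta\log m)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $A$ be a large constant. Run the process in blocks, where a block that starts at size $j$ has length $t_j=A\max(\theta,\theta^{1/3}(h/j)^{2/3})$. By Lemma \ref{rate}, the expected number of annihilations in such a block is at least $t_j/w_j$, where
\[w_j=hj^{-2}+A'\bigl(h^{2/3}\theta^{1/3}j^{-5/3}+\theta j^{-1}\bigr)\]
for a constant $A'$. Both $w_j$ and $jw_j$ are decreasing in $j$. So in expectation the block decreases $\sum_{i\leq M_t}w_i$ by at least its length $t_j$, and decreases $\sum_{i\leq M_t}iw_i$ by at least $jt_j$, which bounds its expected number of jumps. Summing over blocks gives $\E\tau\leq\sum_{i\leq m}w_i$ and $\E T\leq\sum_{i\leq m}iw_i$. These imply (a) and (b).

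For (c), use blocks of length $A(\theta+h/j)$ instead. Each has at least $j/8$ annihilations in expectation, so with probability at least $1/16$ it ends at size at most $15j/16$. Thus on average at most $16$ blocks start in each range $((16/15)^ik,(16/15)^{i+1}k]$, and we sum over these ranges.
\end{proof}

From now on $m$ is large and $L=\log m$.

\begin{proof}[Proof of the upper bound on $\tau^*(m)$]
Suppose the current size is $k$, where $1\leq k\leq m$, and let $v$ be the fluid started from the current configuration. Put $t=(\log k)/(2\lambda)=O(hL)$ and $s=h/L$. By Lemma \ref{ode}(b) and \eqref{norms}, $\int_t^{t+s}M(v_r)^2\,dr\leq2hk$. Then \eqref{mass} gives $s\mu(t+s)^2=O(khL)$, so $\mu(t+s)=O(L\sqrt k)$. By Jensen's inequality,
\[\E\log(1+M_{t+s})\leq\tfrac12\log(1+k)+O(\log L).\]
Perform $\lceil\log_2L\rceil$ such rounds. After $i$ of them the mean of $\log(1+M)$ is at most $2^{-i}L+O(\log L)$, so their expected total length is at most $(L+O(\log^2L))/\lambda+o(h)$. By Lemma \ref{sparse}(a), the expected remaining time is at most $\pi^2h/6+O(h^{2/3}\theta^{1/3}+\theta\log L)$. This error is $o(h+L/\lambda)$, since $\theta=O(h^{0.1}\lambda^{-0.9})=O(L^{-0.9}(h+L/\lambda))$.
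\end{proof}

For the number of steps we begin with a bound that loses a constant factor in the fluid term.

\begin{lemma}\label{crude}
From any configuration of size $k\leq m$ we have $\E T\leq hL+O(\kappa k+h\log L)$.
\end{lemma}
\begin{proof}
Let $k_*=\max(100,h/\theta)$. Once the size is at most $k_*$, Lemma \ref{sparse}(b) bounds the expected number of further steps by $hL+O(h)$, so we may assume $k>k_*$. While the size $j$ exceeds $k_*$, run a block of length $t=100(\kappa+h/j)$. By \eqref{mass} and Cauchy--Schwarz, $t\mu(t)\leq\kappa j+\sqrt{t(3jh+4jt)}$, so $\mu(t)\leq j/2$. The expected number of steps in all these blocks is therefore at most
\[100\sum_{i\geq0}\bigl(2^{-i}\kappa k+h\min(1,2^{-i}k/k_*)\bigr)=O\bigl(\kappa k+h+h\log(k\theta/h)\bigr).\]
As $m>h/\theta=\Lambda/\log(3+\Lambda)$, we have $\log(3+\Lambda)=O(L)$. Hence $\log(k\theta/h)\leq k/\Lambda+O(\log L)$, and $hk/\Lambda\leq\kappa k$ by Lemma \ref{ode}(d).
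\end{proof}

Now put $\beta=\kappa m/h$, so that $R=h(1+\beta^{2/3})$, and let $t_0=4\kappa\log_2(2+\beta)$. Suppose that $\xi_0$, which may be random, and $u$ have size at most $m$, and that $\E\en{\xi_0-u}^2\leq2mh$. By \eqref{mass}, Cauchy--Schwarz and $\kappa\leq16h$,
\[\int_0^{t_0}|\mu(r)-M(v_r)|\,dr=O\bigl(h\sqrt\beta\log(2+\beta)\bigr)=O(R).\]
Lemma \ref{ode}(d) gives $\kappa M(v_r)\leq2h$ for $r\geq t_0/2$, and in particular $\Phi(v_{t_0})\leq2h$. Since $\mu(t_0)$ is at most the average of $\mu$ over $[t_0/2,t_0]$, we deduce that
\begin{equation}\label{early}\int_0^{t_0}\mu(r)\,dr=\Phi(u)+O(R)\qquad\text{and}\qquad\kappa\mu(t_0)=O(R).\end{equation}
Taking $u=\xi_0$ and applying Lemma \ref{crude} at time $t_0$ proves the first statement of Theorem \ref{thm:start}. As $\Phi(\xi_0)\leq\kappa m$, it also proves the upper bound on $T^*(m)$.

\subsection{Lower bounds at low density}

For the rest of the proof $G$ is vertex-transitive, so $\nu$ is uniform and $g(x,x)=h$ for all $x$. We measure how close the two colours are by
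\[\Gamma_t=\sum_{x,y}\xi_t^+(x)\hg(x,y)\xi_t^-(y)\geq0.\]
Live particles of opposite colours are at distinct vertices, so by \eqref{green} the motion of each such pair contributes $p+q=1$ to the drift of $\Gamma_t$. Removing an annihilated pair decreases $\Gamma_t$ by at least $h$. Hence for any stopping time $\sigma\leq\tau$,
\begin{equation}\label{kills}h\,\E(M_0-M_\sigma)\leq\Gamma_0+\E\int_0^\sigma M_r^2\,dr.\end{equation}
Also, by Lemma \ref{spread},
\begin{equation}\label{gamma}\E(\Gamma_{t+r}\mid\ft)\leq5\theta M_t^2\qquad\text{for }r\geq\theta.\end{equation}

\begin{lemma}\label{sparse-lower}
Start from a configuration of size $k$.
\begin{enumerate}[(a),nosep]
\item We have $\E\tau\geq\E\sum_{i\leq M_\theta}h/i^2-O(k^4\theta)$.
\item If $k\to\infty$, $k\theta=o(h)$ and $\Gamma_0=o(kh)$, then $\E T\geq(1-o(1))h\log k$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $i\leq M_\theta$, let $\sigma_i$ be the first time $t\geq\theta$ with $M_t=i$. For $i\geq1$, \eqref{kills} gives $\E(\sigma_{i-1}-\sigma_i\mid\ft[\sigma_i])\geq(h-\Gamma_{\sigma_i})/i^2$. Each $\sigma_i$ is either $\theta$ or the first meeting time after $\theta$ of some red--blue pair of paths, and in the latter case $\Gamma_{\sigma_i}$ only involves other paths. So every $\Gamma_{\sigma_i}$ is at most the sum of $\hg$ over all red--blue pairs of paths at time $\theta$, plus the sum over all disjoint red--blue pairs $e,e'$ of the value of $\hg$ for $e'$ when $e$ first meets after $\theta$. By independence and Lemma \ref{spread}, each of these $O(k^4)$ terms has mean at most $5\theta$. This proves (a).

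For (b), fix a small $\eps>0$. Consider a block of length $\eps h/j$ that starts at size $j\in[\log k,k]$ with $\Gamma\leq\eps^2jh$. By Lemma \ref{rate} and \eqref{kills}, its expected number of annihilations is $(\eps+O(\eps^2))j$. Say that the block \emph{succeeds} if the number of annihilations is within $\eps^2j$ of its mean and $\Gamma\leq\eps^2jh/2$ at the end, so that the condition on $\Gamma$ holds for the next block. By \eqref{ES} and \eqref{gamma}, it fails with probability $O(\eps^{-4}(1/j+j\theta/h))$.

Run such blocks until one fails or the size falls below $\log k$. Each success multiplies the size by $1-\eps+O(\eps^2)$, so the failure probabilities sum to $O(\eps^{-5}(1/\log k+k\theta/h))=o(1)$. With high probability there are therefore at least $(1-O(\eps))\eps^{-1}\log k$ successful blocks, each contributing at least $(1-O(\eps))\eps h$ to $\int M_t\,dt$. As $\eps$ is arbitrary, (b) follows.
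\end{proof}

To apply this lemma we must show that many particles survive until the density is low. For this we use a second construction of the process. For each vertex $x$, neighbour $y$ and \emph{level} $\ell\geq1$, take independent Poisson processes of red and blue \emph{marks} at $x$, with rates $pP(x,y)$ and $qP(x,y)$. A mark moves a particle of its colour from $x$ to $y$ if $x$ holds at least $\ell$ particles of that colour.

If two configurations differ by a point mass and are driven by the same marks, then they always differ by a point mass. We call its position a \emph{tracer}. A tracer jumps according to $P$, at rate $p$ when the larger configuration is positive at its position and at rate $q$ otherwise. It only jumps at marks at its own vertex, so two tracers at distinct vertices never jump simultaneously. The next lemma uses nothing else about them.

\begin{lemma}\label{tracers}
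Let $Y,Y'$ be tracers, and let $\sigma$ be their first meeting time.
\begin{enumerate}[(a),nosep]
\item $h\,\prob{\sigma\leq t}\leq\E\hg(Y_0,Y'_0)+2t$.
\item $2h\,\prob{\sigma>t}\geq\E(h-g(Y_0,Y'_0))-2t$.
\item $\E(\hg(Y_\theta,Y'_\theta)1_{\sigma>\theta})\leq7\theta$, and $\E\hg(Y_\theta,z)\leq7\theta$ for every fixed vertex $z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $c,c'\in\{p,q\}$ be the current jump rates. Before $\sigma$, the drift of $g(Y_t,Y'_t)$ is $c+c'\leq2$ by \eqref{green}. Stopping at $\sigma\wedge t$ gives (a), as $\hg\geq0$, and (b), as $h-g\leq2h$.

For (c), let $F_t=[P_{p(\theta-t)}\delta_{Y_t},\delta_{Y'_t}]+3\theta$ for $t\leq\theta$. By Lemma \ref{spread} we have $F_t\geq0$ and $F_0\leq5\theta$. Before $\sigma$, its drift is
\[(c+c'-p)\bigl(1-\ip{P_{p(\theta-t)}\delta_{Y_t}}{\delta_{Y'_t}}\bigr)\leq2,\]
and we stop at $\sigma\wedge\theta$. With $z$ in place of $Y'$ we have $c'=0$, and there is no need to stop.
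\end{proof}

Given a process $\xi$ driven by marks, we define a second process $\xi'$ by \emph{resampling on $[t,t+s]$}, as follows. The two agree until time $t$, and for ever if $M_t=0$. Otherwise, choose a uniformly random blue particle at time $t$, at $z$ say. Let $\zeta$ be the process started from $\xi_t+\delta_z$ and driven by the same marks, so that $\xi=\zeta-\delta_Y$ for a tracer $Y$. The process $\xi'=\zeta-\delta_{Y'}$ also starts with $Y'_t=z$ and uses the same marks, with one exception: during $[t,t+s]$, whenever $\zeta(Y')\leq0$, the blue marks at $Y'$ of level $1-\zeta(Y')$ are taken from a fresh independent family.

The replaced marks have no effect on $\zeta$, so $Y'$ is a tracer for the modified marks. The replacement is predictable, so the modified marks are again independent Poisson processes with respect to the joint filtration. Thus $\xi'$ has the same law as $\xi$, and may be resampled in its turn. We have $\xi'-\xi=\delta_Y-\delta_{Y'}$, and we call $(Y,Y')$ the \emph{dipole} of the resampling.

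\begin{lemma}\label{dipole}
Let $D=h-\en{P_{qs}\delta_x}^2$, which does not depend on $x$. If $M_t>0$ and $\alpha=\E(M_{t+s}\mid\ft)/M_t$, then
\[\E\bigl(h-g(Y_{t+s},Y'_{t+s})\mid\ft\bigr)\geq\alpha^2D-2s.\]
\end{lemma}
\begin{proof}
We may take $t=0$. Let $Z$ follow $Y$ until $\zeta(Y)$ is first positive and then continue as an independent walk of rate $q$, and define $Z'$ from $Y'$ likewise. No two of $Z$, $Z'$ and $\zeta$ ever use the same mark, so given $z$ they are independent, and $Z,Z'$ are walks of rate $q$.

In the labelled construction, a blue particle that survives until time $s$ has not affected the others, so its path avoids the red sites of the process without it. Averaging over $z$, the probability that $Z$ avoids the red sites of $\zeta$ until time $s$ is therefore at least $\alpha$. By Jensen's inequality, both $Z$ and $Z'$ do so with probability at least $\alpha^2$. Let $\sigma$ be the first time that $\zeta$ is positive at $Z$ or $Z'$, or $s$ if this is earlier.

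For walks of rate $q$ started at $x$ and $y$, the expected decrease of $g$ in time $r\leq s$ is $g(x,y)-[P_{qr}\delta_x,P_{qr}\delta_y]$. This is a positive semidefinite kernel whose diagonal is at most $D$, so it is everywhere at most $D$. Thus $g(Z,Z')$ has expected decrease exactly $D$ over $[0,s]$, and at most $\prob{\sigma<s}D$ over $[\sigma,s]$. It follows that $\E(h-g(Y_\sigma,Y'_\sigma))\geq\alpha^2D$. Finally, the drift of $g(Y,Y')$ is at most $2$ when $Y\neq Y'$, and at most $0$ when $Y=Y'$, since $g\leq h$.
\end{proof}

\subsection{Lower bound on the number of steps}

We now complete the proofs of Theorem \ref{thm:start} and of the formula for $T^*(m)$. We consider two kinds of starting configuration.
\begin{enumerate}[(i),nosep]
\item Every vertex holds one particle, so $n=2m$. Here we put $u=\xi_0$.
\item Take a balanced $w$ with $M(w)=1$ and $\Phi(w)\geq(1-1/m)\kappa$, and some $k=o(m)$. Independently place $m-k$ reds with law $w^+$, $m-k$ blues with law $w^-$, and $k$ particles of each colour uniformly. Here we put $u=\E\xi_0=(m-k)w$. By independence, $\E\en{\xi_0-u}^2\leq2mh$.
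\end{enumerate}
It suffices to show, for each fixed $\eta\in(0,1/4)$ and with a suitable $k$ in case (ii), that
\begin{equation}\label{goal}\E T\geq\Phi(u)+(1-\eta-o(1))hL-O(R).\end{equation}
If $\beta>L^2$ then $hL\leq R$, and this follows from \eqref{early} (with $k=0$). So assume $\beta\leq L^2$. Then $\Lambda\geq h/\kappa\geq m/L^2$, so both $\theta$ and $t_0$ are $O(hL^3/m)$. Put $t=hm^{\eta-1}$ and $k=\lfloor h/(20t)\rfloor$.

\begin{claim}\label{many}
In both cases $\mu(t)\geq m^{1-\eta-o(1)}$.
\end{claim}
\begin{proof}
If $\xi$ and $\xi'$ are coupled copies of the process then $2\mu(t)\geq\E M(\xi'_t-\xi_t)$, so we look for copies that differ in many places.

In case (ii), obtain $\xi'_0$ by choosing the $2k$ uniform positions afresh. Pass from $\xi_0$ to $\xi'_0$ by adding or subtracting one point mass at a time, and drive all these configurations by the same marks. Then $\xi'-\xi$ is a sum of point masses at $2k$ positive and $2k$ negative tracers, whose starting positions are independent and uniform. By Lemma \ref{tracers}(a), any two meet by time $t$ with probability at most $(3\theta+2t)/h\leq5t/h$. Hence $\E M(\xi'_t-\xi_t)\geq2k-20k^2t/h\geq k$.

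In case (i), we use the standard bound $(P_r\delta_x)(x)\leq1/n+O(r^{-1/2})$ for connected regular graphs (see \cite[Chapter 6]{AF}). Splitting the integral for $g(x,x)$ at $\theta$ gives $h=O(n\sqrt\theta+\theta)$. As $\theta=O(hL^3/n)$, we deduce $h=O(nL^3)$, and so $t=O(m^\eta L^3)$.

Resample $N=\lfloor n/(400t)\rfloor$ times in succession, each time on $[0,1/2]$, and let $\xi'$ be the last copy. In Lemma \ref{dipole} we have $\alpha\geq1/2$, since the total jump rate is at most $m$, and $D\geq\int_0^{1/2}(ne^{-r}-1)\,dr\geq n/3$. By Lemma \ref{tracers}(b), applied from time $1/2$, the two tracers of each dipole are apart at time $t$ with probability at least $n/(25h)$. Different dipoles start at independent uniform elements of a set of $n/2$ vertices. As $\hg\geq0$ and each of its rows has average $3\theta$, the mean of $\hg$ for two such starting points is at most $6\theta$. By Lemma \ref{tracers}(a), two tracers from different dipoles meet by time $t$ with probability at most $8t/h$. Thus
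\[\E M(\xi'_t-\xi_t)\geq\frac{Nn}{25h}-\frac{8N^2t}{h}\geq\frac{Nn}{50h}\geq m^{1-\eta-o(1)}.\qedhere\]
\end{proof}

By Claim \ref{many} and \eqref{ES}, with high probability $M_t\geq m^{1-\eta-o(1)}$. By Lemma \ref{sparse}(c), the expected time until the size is at most $Lm^{1-\eta}$ is $o(t)$, so with high probability $M_{t-\theta}\leq Lm^{1-\eta}$. Then \eqref{gamma} shows that with high probability $\Gamma_t\leq L^3\theta m^{2-2\eta}=O(L^6hm^{1-2\eta})$. On these events $M_t\theta=o(h)$ and $\Gamma_t=o(M_th)$, so Lemma \ref{sparse-lower}(b) gives $\int_t^\infty\mu\geq(1-\eta-o(1))hL$. Since $t\geq t_0$, adding \eqref{early} proves \eqref{goal}.

\subsection{Lower bound in continuous time}

It remains to bound $\tau^*(m)$ from below. Suppose first that $\Lambda>L^2$, so that $L/\lambda=o(h)$. Fix $K$, and place $K$ particles of each colour independently and uniformly. By the calculation in Lemma \ref{tracers}(a), the probability that any red and blue paths meet by time $\theta$ is at most $5K^2\theta/h=o(1)$. Lemma \ref{sparse-lower}(a) then gives $\E\tau\geq(\sum_{i\leq K}i^{-2}-o(1))h$, which suffices as $K$ is arbitrary.

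We therefore assume $\Lambda\leq L^2$. With $u_0$ as in Lemma \ref{ode}(c), independently place $m$ reds with law $u_0^+$ and $m$ blues with law $u_0^-$. The process need not stay close to a multiple of $u_0$, but we will see that its energy keeps decaying at the same rate. Put
\[m_i=me^{-i},\qquad I=\lfloor L-\sqrt L\rfloor,\qquad k=m_I^{1.1},\qquad j_0=\lfloor\sqrt L/10\rfloor.\]
Call a configuration \emph{slow} if it has size at most $k$, and the process started from it has $\mu(j_0/\lambda)\geq k^{3/4}$.

\begin{lemma}\label{slow}
With high probability $\xi_{I/\lambda}$ is slow.
\end{lemma}
\begin{proof}
Write $\chi_i=\xi_{i/\lambda}$, $S=S_{1/\lambda}$, $\mu_i=\E M(\chi_i)$ and $y_i=(\E\en{\chi_i}^2/h)^{1/2}$. Theorem \ref{thm:fluid}, applied from time $i/\lambda$, gives
\begin{equation}\label{one-step}\E\en{\chi_{i+1}-S\chi_i}^2=O(h\mu_i).\end{equation}
By Lemma \ref{ode}(b) it follows that $y_{i+1}\leq y_i/e+O(\sqrt{\mu_i})$. The same lemma and \eqref{mass} give $\mu_{i+1}^2/\lambda=O(h(y_i^2+\mu_i))$, so $\mu_{i+1}=O(L(y_i+\sqrt{\mu_i}))$. We have $y_0\leq2m$, $\mu_0\leq m$ and $\sum_{i\leq I}Lm_i^{-1/2}=o(1)$, so by induction $y_i\leq3m_i$ and $\mu_i\leq L^2m_i$ for all $i\leq I$. By Markov's inequality, \eqref{one-step} and a union bound, with high probability $M(\chi_I)\leq k$ and
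\[\en{\chi_0-mu_0}\leq m^{0.6}\sqrt h,\qquad\en{\chi_{i+1}-S\chi_i}\leq m_i^{0.6}\sqrt h\quad\text{for all }i<I.\]
Assume that these hold.

Let $r(u)=\en{Su}/\en u$, so that $r(mu_0)=1/e$. The convexity in Lemma \ref{ode}(b) gives $r(Su)\geq r(u)$. By Lemma \ref{ode}(a), if $\en{w-u}\leq\eps\en u$ with $\eps<1$, then $r(w)\geq r(u)-2\eps$. Note also that $\en{u_0}\geq\lambda^{-1/2}\geq\sqrt h/L$. So as long as $r(\chi_i)\geq1/3$ and $\en{\chi_i}\geq m_i\en{u_0}/2$, we have $\en{\chi_{i+1}-S\chi_i}\leq m_i^{-0.3}\en{S\chi_i}$, and hence
\[r(\chi_{i+1})\geq r(\chi_i)-2m_i^{-0.3},\qquad\en{\chi_{i+1}}\geq(1-m_i^{-0.3})\,r(\chi_i)\en{\chi_i}.\]
The relative error of $\chi_0$ is also at most $m^{-0.3}$, and the errors $m_i^{-0.3}$ increase geometrically. By induction, for all $i\leq I$,
\[r(\chi_i)\geq1/e-O(m_i^{-0.3})\qquad\text{and}\qquad\en{\chi_i}\geq(1-O(m_i^{-0.3}))\,m_i\en{u_0}.\]
In particular $\en{S^{j_0}\chi_I}\geq r(\chi_I)^{j_0}\en{\chi_I}\geq m_I^{0.9}\sqrt h/(2L)$. By \eqref{norms} and Theorem \ref{thm:fluid}, the process started from $\chi_I$ has $\mu(j_0/\lambda)\geq m_I^{0.9}/(4L)-O(\sqrt{kj_0})\geq k^{3/4}$.
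\end{proof}

Thus $\E\tau\geq(1-o(1))L/\lambda$. If $\Lambda\leq L^{0.9}$ then $h=o(L/\lambda)$ and we are done. So assume $L^{0.9}<\Lambda\leq L^2$, and put $t=h\Lambda^{-0.1}$. Then $\theta\sqrt L=o(t)$ and $t=o(h)$. We now rule out a collapse at the end of the fluid phase.

\begin{lemma}\label{no-collapse}
For every fixed $K$, uniformly over slow starting configurations, $\prob{M_t\leq K}=o(1)$.
\end{lemma}
\begin{proof}
Fix $N$, to be chosen later, and let $s=1/\lambda\leq\theta$. By time $j_0s$ the function $\mu$ falls by a factor of at most $k^{1/4}=e^{O(j_0)}$. So there is an absolute constant $c>0$ such that $\mu((j+1)s)\geq2c\mu(js)$ for at least half of all $j<j_0$. As $\theta/s=O(\log L)$, we can choose times $t_1<\cdots<t_N$ among these $js$ that are at least $2\theta$ apart. Let $\xi^0=\xi$, and obtain $\xi^l$ from $\xi^{l-1}$ by resampling on $[t_l,t_l+s]$.

Since $\mu(t_l+s)\geq k^{3/4}$, \eqref{ES} and Chebyshev's inequality show that with high probability $M(\xi^{l-1}_{t_l})\geq\mu(t_l)/2$ and the $l$th resampling has $\alpha\geq c$. Here we use that conditional expectation does not increase variance. By Lemma \ref{spread}, $D\geq h(1-e^{-2})-1/\lambda\geq h/2$.

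Call the $l$th dipole $(Y,Y')$ \emph{good} if $\hg(Y,Y')\leq\sqrt{\theta h}$ at time $t_l+s+\theta$. This is decided by the time the next dipole is created. When $\alpha\geq c$, Lemma \ref{dipole} and Lemma \ref{tracers}(b) and (c) show that the conditional probability of being good, given $\ft[t_l]$, is at least
\[\frac{c^2h/2-2s-2\theta}{2h}-7\sqrt{\theta/h}\geq c^2/5.\]
So outside an event of probability $o(1)$, the good dipoles dominate a sequence of independent trials with success probability $c^2/5$. By Lemma \ref{tracers}(a), with high probability the two tracers of every good dipole are apart at time $t$.

Next we show that with high probability no two tracers from different dipoles meet by time $t$. Let $U$ be the position at time $t_l$ of a tracer from a dipole earlier than the $l$th, and let $b=(\xi^{l-1}_{t_l})^-$. We split $b$ as $\E b+(b-\E b)$. Lemma \ref{tracers}(c), applied from time $t_l-\theta$, deals with the first part, while Cauchy--Schwarz and \eqref{ES} deal with the second. They give
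\[\E\sum_zb(z)\hg(z,U)\leq7\theta\mu(t_l)+O(h\sqrt k)=o(h\mu(t_l)).\]
The $l$th dipole starts at a vertex $z$ chosen proportionally to $b$, which has mass at least $\mu(t_l)/2$ with high probability. Hence $\hg(z,U)/h\to0$ in probability, and the assertion follows from Lemma \ref{tracers}(a).

Consequently, with high probability, for all $l<l'$ the size of $\xi^{l'}_t-\xi^l_t$ is at least the number of good dipoles with indices in $(l,l']$. Fix $J$ and take $N=JN'$, with $N'$ so large that with probability at least $1-1/J$ each of $J$ consecutive groups of $N'$ trials has more than $2K$ successes. Then, with probability at least $1-1/J-o(1)$, at most one of $\xi_t^{N'},\xi_t^{2N'},\ldots,\xi_t^{JN'}$ has size at most $K$. These all have the law of $\xi_t$, so $\prob{M_t\leq K}\leq2/J+o(1)$. As $J$ is arbitrary, the lemma follows.
\end{proof}

From a slow configuration, Lemma \ref{sparse}(c) shows that the size falls to at most $\Lambda^{0.2}$ in expected time $O(h\Lambda^{-0.2}+\theta\sqrt L)=o(t)$. So with high probability $M_{t-\theta}\leq\Lambda^{0.2}$. On this event we apply Lemma \ref{sparse-lower}(a) at time $t-\theta$, with error $O(\Lambda^{0.8}\theta)=o(h)$. By Lemma \ref{no-collapse}, the expected time to extinction from a slow configuration is therefore at least $(1-o(1))\pi^2h/6$. Together with Lemma \ref{slow}, this gives
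\[\tau^*(m)\geq(1-o(1))\bigl(I/\lambda+\pi^2h/6\bigr),\]
which completes the proof of Theorem \ref{thm:main}.

\section{Concluding remarks}\label{sec:remarks}

The parameters $\lambda$ and $\kappa$ are easy to estimate. Let $\trel$ and $\tmix$ be the relaxation time and the total variation $1/4$-mixing time of the walk of rate $1$. Since $Q(u)\geq p\|u\|^2$ and $Q(u)+Q(-u)=\|u\|^2$, we have $2\trel\leq1/\lambda\leq\trel/p$. If $M(u)=1$ and $t=\tmix/p$, then $P_{pt}u^+$ and $P_{qt}u^-$ have at least half their mass in common, so $M(S_tu)\leq3/4$ by Lemma \ref{ode}(a). Hence $2\trel\leq\kappa\leq4\tmix/p$.

On the $d$-dimensional torus, $\trel\sim dn^{2/d}/(2\pi^2)$ and $\tmix$ has the same order, while $h$ is asymptotic to $n^2/6$, $\pi^{-1}n\log n$ or $G_dn$ according as $d=1$, $d=2$ or $d\geq3$ (see \cite{AF,Cox}). This gives the claims about tori in the introduction, apart from the constant for the cycle.

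For the cycle we must compute $\lambda$. The function $w=\phi(u_0)$ solves $-\Delta w=\lambda(w^+/p-w^-/q)$, an eigenvalue problem of Fu\v c\'\i k type. On a maximal arc where $w>0$, together with the neighbouring vertex at each end, $w$ is a sinusoid of frequency $\omega$, where $1-\cos\omega=\lambda/p$. This arc therefore has at least $\pi/\omega-1$ vertices. Arguing likewise for $w<0$ gives $n\geq(1-o(1))\pi(\sqrt p+\sqrt q)/\sqrt{2\lambda}$. Conversely, split the cycle into two arcs with lengths asymptotically in the ratio $\sqrt p:\sqrt q$. Let $w=\phi(u)$ be a positive half-wave on the first and a negative half-wave on the second, with amplitudes that make $u$ balanced. As $Q(u)=-[u,\Delta w]\leq\en u\en{\Delta w}$, we have $\lambda\leq-\ip w{\Delta w}/Q(u)$, and this matches the previous bound. Thus $\lambda\sim\pi^2(\sqrt p+\sqrt q)^2/(2n^2)$, as used in \eqref{tori}.

Haslegrave and Keevash \cite{clique} asked whether the starting configuration affects the asymptotic extinction time on complete bipartite graphs. Theorem \ref{thm:start} shows that on the hypercube it does, even with equal speeds and one particle per vertex. If $n=2^d$ then $h\sim n$ and $\kappa=O(d\log d)$, so $R=o(n\log n)$. Colouring by parity gives $\Phi(\xi_0)=n/2$, and so $\E T\sim n\log n$. Colouring by the first coordinate gives $\Phi(\xi_0)=nd/2$, and so $\E T\sim(1+1/(2\log2))\,n\log n$.

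Two questions remain. First, the error $R$ in Theorem \ref{thm:start} is set by the worst case, and can swamp the main terms for configurations that are far from worst. So that theorem does not recover the result of \cite{clique} for extremely slow reds, and does not give asymptotics for a uniformly random colouring of a torus. It would be interesting to have an error term that adapts to the starting configuration. Secondly, without transitivity the bounds of Theorem \ref{thm:main} need not be tight: on a star $h$ has order $n$, although two walks of rate $1/2$ meet in bounded expected time. We do not know what should replace $h$ in general.

\end{document}
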